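# Arbitrarily many radial kinks of equal speed in a Lennard-Jones model of armchair nanotubes

Claude

*Autonomous unpublished manuscript*

## Abstract

Radial kinks are studied in the rigid-rod model of an armchair carbon nanotube, without truncating its generalized Lennard-Jones potential. We prove that the number of exact travelling kinks of speed $c$ tends to infinity with $c$, for every tube diameter and every uniform background twist. The kinks are bound states of counter-rotating pulses, and their heights and energies are computed to leading order. Lattice discreteness does not pin them, but selects their internal shape. The result holds for every Fermi–Pasta–Ulam–Tsingou chain whose potential has two algebraic singularities of equal order, including convex potentials.

## 1. Introduction

The cylindrical geometry of a carbon nanotube makes angular coordinates natural for its large-amplitude motions. Dikandé [1] described an armchair tube as a chain of rigid rods coupled by a generalized Lennard-Jones potential. Keeping the first cosine in an expansion of this potential gives the sine-lattice equation [2]. From it he obtained one approximate kink for each supersonic speed, together with its energy and a Peierls stress.

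The rod model is a Fermi–Pasta–Ulam–Tsingou (FPUT) chain, and a kink in the angles is a solitary wave in the strain. Friesecke and Wattis proved that such waves exist for a large class of potentials [3], and Friesecke and Pego analysed the near-sonic regime [4]. For singular potentials, fast waves approach a single pulse of the hard-sphere chain [5, 6, 7]. Herrmann and Matthies proved that this branch is locally unique and stable, and conjectured that unimodal waves are unique for most potentials [8]. Existence has recently been extended to interactions of infinite range [9].

Much less is known about waves whose strain changes sign. The closest result is due to Arioli and Koch [10], who constructed individual waves of this type for polynomial potentials by computer-assisted proofs. I know of no earlier result showing that the number of solitary waves of a common speed is unbounded for a fixed monatomic chain.

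In this work we prove such a result, in particular for the untruncated model of [1]. At high speed the rods behave like the square-well chain of [11]. We construct infinitely many families of travelling bound states of that limiting chain. They rely on two known combinatorial facts: the palindromic structure of Christoffel words [12], and the realization of the cyclic shift of a binary word by adjacent exchanges [13]. Both are proved below in the form needed. Approximating steep potentials by billiards is also a known idea [14]. Here, however, the limiting waves are degenerate, and their persistence is decided by a Melnikov-type force.

We first set up the model, state the theorem and build the limiting waves. We then examine the effect of the lattice on their internal coordinates and continue them to exact kinks.

## 2. The model, kink solutions and their energies

### 2.1 Equations of motion and main result

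Rods of length $\ell_0$ and mass $M$ have angles $\theta_n=2\pi q_n$. Neighbouring tips are at distance $2\ell_0|\sin\pi(q_{n+1}-q_n)|$ and interact through
$$V_{LJ}(r)=4V_0\left[(r_0/r)^{n_1}-2(r_0/r)^{n_2}\right],\qquad n_1>n_2>0 .$$
The equations of motion are
$$\ddot q_n=W'(q_{n+1}-q_n)-W'(q_n-q_{n-1}),\qquad W(g)=\frac{V_{LJ}(2\ell_0\sin\pi g)}{4\pi^2M\ell_0^2}. \tag{1}$$
We use only the following property, which holds here with $\beta=n_1$.

**(W)** $W\in C^2(0,1)$, and for some $\beta>0$ both $-g^{\beta+1}W'(g)$ and $g^{\beta+1}W'(1-g)$ have finite positive limits as $g\downarrow0$.

A *kink* of speed $c$ on the twist $\alpha\in(0,1)$ is a solution $q_n=n\alpha+U(ct-n)$ in which $U$ is nonconstant and has finite limits at $\pm\infty$. Its gap profile is $g(x)=\alpha+U(x-1)-U(x)$. Put $\varepsilon=c^{-2}$ and $\Lambda(x)=\max(1-|x|,0)$. Every nonconstant $g:\mathbb R\to(0,1)$ that tends exponentially to $\alpha$ and solves
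$$g=\alpha+\varepsilon\,\Lambda*\big(W'(g)-W'(\alpha)\big) \tag{2}$$
gives a kink, with $U'(x)=-\varepsilon\int_x^{x+1}(W'(g)-W'(\alpha))$. Its height and energy are
$$\Theta=\int U'\,dx,\qquad \mathcal E=\int\Big(\tfrac12c^2U'^2+W(g)-W(\alpha)\Big)dx .$$

The full potential has to be kept. The sine-lattice truncation is
$$\ddot\theta_n=c_s^2\left[\sin(\theta_{n+1}-\theta_n)-\sin(\theta_n-\theta_{n-1})\right],$$
and the approximate kink of [1] has speed $2c_s\sinh(k/2)/k>c_s$, where $k$ is its inverse width. The strain $r$ of an exact travelling wave with finite limits would satisfy $c^2r=c_s^2\Lambda*\sin r$ and vanish at infinity. For $c\ge c_s$ this gives $\max|r|\le\max|\sin r|$, so $r=0$. The truncated equation therefore has no exact kink at any of these speeds.

**Theorem.** *Assume (W) and let $\alpha\in(0,1)$. For every integer $J$ there is $c_J$ such that, for every $c\ge c_J$, equation (1) has at least $J$ kinks of speed $c$ on the twist $\alpha$, with pairwise different energies. For each of them $g-\alpha$ decays exponentially and changes sign.*

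*More precisely, let $\alpha\ge1/2$ and fix any pattern from Section 2.2. For all large $c$ there is a kink whose gap profile is uniformly $o(1)$-close to one of the profiles (6) of that pattern, and*
$$\Theta=\mu u-\nu w+o(1),\qquad \mathcal E=\tfrac12c^2\big(\mu u^2+\nu w^2+o(1)\big)\qquad(c\to\infty). \tag{3}$$

The substitution $q_n\to n-q_n$ replaces $\alpha$ by $1-\alpha$ and $W(g)$ by $W(1-g)$. We therefore assume $\alpha\ge1/2$ from now on.

### 2.2 Patterns

A *pattern* consists of numbers $N,u,d$ from one of two infinite lists. We write $w=N-u$, $\rho=u/N$ and $\kappa=uw/N$.

* **(I)** For $1/2\le\alpha\le2/3$, take $N=3K+1$, $u=K+\alpha$ and $d=3$, with $K\ge1$ an integer.
* **(II)** For $\alpha>2/3$, take $N+1$ prime, $p=\lceil(N+1)(1-\alpha)\rceil$, $u=p-1+\alpha$ and $d=N-1$. Here $N$ is so large that $p\ge2$ and $\rho<1/3$.

For $1\le m\le N-1$, let $\omega_m$ be the letter Q if $\lfloor(m+1)\rho\rfloor>\lfloor m\rho\rfloor$, and the letter P otherwise. Let $\xi$ be the smallest of the fractional parts $\{m\rho\}$, $1\le m\le N$.

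In case (I), $\rho=\frac13+(\alpha-\frac13)/N$. Thus $m\rho\notin\mathbb Z$ and $\lfloor m\rho\rfloor=\lfloor m/3\rfloor$ for $1\le m\le N$, and the word is $(\mathrm{PQP})^K$.

In case (II), $|m\rho-mp/(N+1)|<1/(N+1)$ for $1\le m\le N$. Since $N+1$ is prime, $m\rho\notin\mathbb Z$ and $\lfloor m\rho\rfloor=\lfloor mp/(N+1)\rfloor$. The identity $\lfloor m\rho\rfloor+\lfloor(N+1-m)\rho\rfloor=p-1$ then gives $\omega_m=\omega_{N-m}$.

In both cases, therefore:

* $0<\xi<\rho<1/2$, and $u\equiv-w\equiv\alpha \pmod 1$.
* The word $\omega_1\cdots\omega_{N-1}$ is a power of the palindrome $\omega=\omega_1\cdots\omega_d$.
* The word $\omega$ begins and ends with P and contains Q. Any two Q's in it are separated by at least two P's.

Let $\mu$ and $\nu$ be the numbers of P's and Q's in $\omega$, and extend $\omega_m$ to all $m$ with period $d$.

Attach times $0=s_1<\dots<s_d$ to the letters of $\omega$, and put $z_i=s_{i+1}-s_i$. The Q's cut the list $z_1,\dots,z_{d-1}$ into two *end blocks* and $\nu-1$ *inner blocks*. For a block $B$ put $T_B=\sum_{i\in B}z_i$. Put $L_B=1/w$ for an inner block and $L_B=\xi/\kappa<1/w$ for an end block. The parameter domain is the open polytope
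$$\mathcal D=\{z:\ z_i>0\ \text{for all }i,\quad T_B<L_B\ \text{for all }B\}.$$
Write $s^P_1<\dots<s^P_\mu$ and $s^Q_1<\dots<s^Q_\nu$ for the times of the two kinds of letter. On $\mathcal D$,
$$\sigma_a:=u(s^P_{a+1}-s^P_a)<\bar\sigma:=2u\max_BL_B<1,\qquad \tau_b:=w(s^Q_{b+1}-s^Q_b)<1. \tag{4}$$
Indeed, in case (II) $\bar\sigma\le2u/w<1$. In case (I), $\xi\le\{3\rho\}=(3\alpha-1)/N$ gives $\bar\sigma\le2/w<1$.

### 2.3 Bound states of hard rods

In the limiting dynamics the rods rotate freely, and two neighbours exchange velocities when their gap reaches $0$ or $1$. Equivalently, each site holds a *carrier*, an angle modulo 1 that moves uniformly. Adjacent carriers exchange sites when their angles coincide. We measure time in units of $1/c$.

We use resting carriers $R_j$, $j\in\mathbb Z$, with angles $j\alpha$. We also use moving carriers $P_a$ and $Q_b$, with angles $u(t-s_a^P)$ and $-w(t-s_b^Q)$. The moving carrier with time $s_i$ is called carrier $i$. It has the angle of $R_j$ at time $s_i+j$. The angles of $P_a$ and $Q_b$ coincide when
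$$\iota_{ab}(t)=u(t-s_a^P)+w(t-s^Q_b)$$
is an integer $m$. We call this *meeting $m$* of the pair. The interval on which $m<\iota_{ab}<m+1$ is its *turn $m$*.

For $0\le m<N$, write the word $\omega_{m+1}\cdots\omega_{m+d}$ from right to left. Let $\pi_m(b)$ be the number of P's to the right of the $b$-th Q from the right. Set $\pi_m(0)=0$ and $\pi_m(\nu+1)=\mu$, and extend in $m$ with period $N$. Since $d$ divides $N-1$, we have $\pi_{-1}=\pi_0$. For $1\le m\le N-1$ and $1\le b\le\nu$,
$$\begin{cases}\pi_m(b)=\pi_{m-1}(b)-1&\text{if }\omega_m=\mathrm P,\\ \pi_m(b)=\pi_{m-1}(b+1)\ \text{ and }\ \pi_{m-1}(1)=0&\text{if }\omega_m=\mathrm Q.\end{cases} \tag{5}$$

The order of the carriers is prescribed as follows.

* **(O1)** $R_j$ is left of $R_{j+1}$, $P_{a+1}$ is left of $P_a$, and $Q_{b+1}$ is left of $Q_b$.
* **(O2)** During turn $m$ of their pair, $Q_b$ is right of $P_a$ if and only if $\pi_m(b)<a$.
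* **(O3)** Carrier $i$ is right of $R_j$ if and only if $t>s_i+j$. We say that it *crosses* $R_j$ at time $s_i+j$.

The rules are invariant under $t\to t+1$, $j\to j+1$. Because $\omega$ is a palindrome, reversing time, sites and angles together gives the same construction with the list $z$ reversed. We call this symmetry *reversal*.

**Lemma 1.** *For $z\in\mathcal D$ these rules define a motion of the hard rods. Adjacent carriers have equal angles exactly when they exchange, and three consecutive carriers never have equal angles.*

*Proof. Step 1: the moving carriers.* Raising $a$ or $b$ by one lowers $\iota_{ab}$ by $\sigma_a$ or $\tau_b$. By (4), the new pair is in the same turn or in the preceding one. For all $m$ we have
$$\pi_{m-1}(b)-1\le\pi_m(b)\le\pi_{m-1}(b+1).$$
Hence, if $Q_b$ is right of $P_a$, it is right of $P_{a+1}$. If $Q_{b+1}$ is right of $P_a$, so is $Q_b$. Thus (O1) and (O2) totally order the moving carriers.

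At meeting $m$ of $(a,b)$, the pairs $(a-1,b)$ and $(a,b-1)$ are in turn $m$. The pairs $(a+1,b)$ and $(a,b+1)$ are in turn $m-1$. So $P_a$ and $Q_b$ are adjacent among the moving carriers exactly when
$$\pi_{m-1}(b)\le a\le\pi_m(b)+1\quad\text{and}\quad\pi_m(b-1)<a\le\pi_{m-1}(b+1).$$
Let $1\le m\le N-1$. If $\omega_m=\mathrm P$, the first condition reads $a=\pi_{m-1}(b)$ and implies the second. If $\omega_m=\mathrm Q$, the second reads $\pi_{m-1}(b)<a\le\pi_m(b)$ and implies the first. In both cases, adjacency is equivalent to a change of order in (O2).

*Step 2: inserting the resting carriers.* We claim:

> (∗) If $P_a$ is the nearest P on one side of $R_0$, and $Q_b$ is the nearest Q on the other side, then $|\iota_{ab}|<1$.

Suppose that $P_a$ has crossed and $Q_b$ has not. Then $a<\mu$, because $P_\mu$ crosses last, and so $0\le u(t-s_a^P)\le\sigma_a<1$. Also $0\le w(s_b^Q-t)<1$, by (4) or by the bound on the first block. This gives (∗), and the other case follows by reversal.

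In turns $-1$ and $0$, rule (O2) gives the order of crossing. Hence (O3) is compatible with (O1) and (O2). By (∗), a P and a Q that are adjacent among the moving carriers are not separated by any $R_j$ at a meeting $m\not\equiv0\pmod N$. A meeting $m=jN$ lies strictly between their crossings of $R_j$. At such a meeting they are separated and do not exchange.

*Step 3: contacts with resting carriers.* We show that the right neighbour of $R_0$ has an integer angle only at its own crossing. Left neighbours are covered by reversal.

If $a<\mu$, then $P_{a+1}$ comes between $R_0$ and $P_a$ before $P_a$ completes a revolution, by (4). The same holds for $Q_b$ with $b<\nu$.

It remains to treat $P_\mu$ and $Q_\nu$. Put $\xi'=\kappa T_B\in(0,\xi)$, where $B$ is the last block. At their meeting $m$, the two angles are $m\rho-\xi'$ and $m\rho-\xi'-m$. In each turn they sweep complementary arcs, so exactly one of them passes an integer.

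In turn $0$ this passage is the crossing of $P_\mu$. In turn $m$ with $1\le m\le N-1$, the one that passes an integer is $P_\mu$ if and only if $\omega_m=\mathrm Q$, since $\xi'<\xi$. In that turn the left one of the two has the letter $\omega_{m+d}=\omega_m$. So the carrier that passes an integer is separated from $R_0$ by the other.

Two short intervals remain. Between its crossing and meeting $0$, the angle of $Q_\nu$ runs from $0$ to $-\xi'$. Between meeting $N$ and its crossing of $R_1$, the angle of $P_\mu$ runs from $u-\xi'$ to $u$. Since $\xi'<\{u\}$, neither passes a further integer.

*Step 4: other coincidences.* Consecutive carriers of one kind have gap $\alpha$, $\sigma_a$ or $1-\tau_b$, so their angles differ. A triple coincidence would therefore involve a P, a Q and an R. By Step 3, one of the moving carriers would be crossing the R. Then (∗) applies just before or just after that instant, so the meeting has $m\equiv0\pmod N$. Such a meeting never occurs at a crossing time of the pair. ∎

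Number the sites so that $R_j$ ends on site $j$. The gap between sites $n$ and $n+1$ is then $g_z(t-n)$, where $g_z$ is continuous, piecewise linear, and equal to $\alpha$ far away. It touches a wall $e_j\in\{0,1\}$ at finitely many points $x_j$, and both walls occur. By Lemma 1, $x_j-x_k\ne\pm1$.

Put $\lambda_j=g_z'(x_j-0)\in\{\pm u,\pm w,\pm N\}$. An exchange changes the slope by $-2\lambda_j$ at $x_j$ and by $\lambda_j$ at $x_j\pm1$. Therefore
$$g_z(x)=\alpha+\sum_j\lambda_j\Lambda(x-x_j). \tag{6}$$

For example, take $\alpha=1/2$, $K=1$ and $z_1=z_2=s\in(0,2/15)$. After a translation, the data are:

| $x_j$ | $0$ | $\pm(\frac12+\frac{3s}8)$ | $\pm(\frac34+\frac{3s}8)$ | $\pm(1+s)$ |
|---|---|---|---|---|
| $\lambda_j$ | $5/2$ | $-4$ | $4$ | $-3/2$ |

No carrier takes part in two exchanges at once, and $\mathcal D$ is connected. So each $x_j$ is affine in $z$, while $\lambda_j$ and the following matrices are constant:
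$$C_{jk}=\mathbf 1_{\{|x_j-x_k|<1\}},\qquad S_{jk}=\Lambda'(x_j-x_k)\ \ (j\ne k),\qquad S_{jj}=0 .$$
The matrix $C$ is symmetric and $S$ is antisymmetric. Put $y_j=\lambda_jx_j$. Near $x_j$ we have $g_z=e_j-\lambda_j|x-x_j|$, and comparison with (6) gives
$$\mathcal L(\lambda,y):=(C\lambda-Sy,\ S\lambda)=(e-\alpha,\ 0). \tag{7}$$

**Lemma 2.** *The symmetric operator $\mathcal L$ has kernel $\mathcal N=\{0\}\times\ker S$. The vectors $\lambda$ and $v^i=\partial y/\partial z_i$, $1\le i\le d-1$, form a basis of $\ker S$.*

*Proof.* If $\mathcal L(\lambda',y')=0$, then $\lambda'\cdot C\lambda'=\lambda'\cdot Sy'=0$. Hence
$$\Big\|\sum_j\lambda_j'\mathbf 1_{(x_j-1,x_j)}\Big\|_2^2=\sum_{j,k}\lambda'_j\lambda'_k\Lambda(x_j-x_k)=\lambda'\cdot C\lambda'+2\sum_jx_j\lambda'_j(S\lambda')_j=0 .$$
So $\lambda'=0$ and $Sy'=0$.

By (7), the $d$ listed vectors lie in $\ker S$. They are independent because the times $s_i$, shifted by integers, occur among the $x_j$.

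Conversely, for $v\in\ker S$ put $\mathcal V_v=-\sum_jv_j\mathbf 1_{(x_j-1,x_j)}$, and give site $n$ the value $\mathcal V_v(t-n)$. The equation $(Sv)_j=0$ says that two sites swap their values at exchange $j$. The value is therefore constant along each carrier. It is zero on each $R_j$, as one sees by letting $t\to-\infty$. Thus $v$ is determined by $d$ numbers. ∎

The velocity profile of the hard wave is $\mathcal V_\lambda$. Summing over the carriers during one period gives
$$\int\mathcal V_\lambda=\mu u-\nu w,\qquad\int\mathcal V_\lambda^2=\mu u^2+\nu w^2. \tag{8}$$

## 3. Lattice discreteness and selection of the kink shape

### 3.1 The force on the internal coordinates

The hard waves of a pattern all have the same energy, and the smooth part of the potential lifts this degeneracy. Call the points $x_j\pm1$ *corners*. Let $W_0\in C^2(\mathbb R)$ agree with $W$ on an open interval containing $\alpha$ and all corner values of $g_z$. Define
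$$F_i(z)=\int W_0'(g_z)\,\partial_ig_z\,dx,\qquad \partial_i=\partial/\partial z_i . \tag{9}$$
This is the gradient of $\int(W_0(g_z)-W_0(\alpha))\,dx$, a Peierls–Nabarro potential for the internal coordinates. It is continuous in $z$.

On each linear piece of $g_z$, the bond joins a fixed pair of carriers. If they are of different kinds, then $\partial_ig_z=-g_z'\,\partial_it_*$, where $t_*$ is a time at which their angles coincide. Up to a constant, $t_*$ is $s^P_a$, $s_b^Q$ or $\rho s^P_a+(1-\rho)s^Q_b$. When (9) is integrated piece by piece, the boundary terms at each $x_j$ cancel. We obtain
$$F_i=u\Gamma_aW'(\sigma_a)-w\Gamma'_bW'(1-\tau_b)+\sum_{\text{corners}}W(g_*)\,(\partial_it_+-\partial_it_-). \tag{10}$$
The notation is as follows.

* The labels $a=a(i)$ and $b=b(i)$ are those for which $\sigma_a$ and $\tau_b$ contain $z_i$. The second term is absent in end blocks.
* $\Gamma_a$ is the time per period during which $P_a$ and $P_{a+1}$ are adjacent. Likewise $\Gamma_b'$ refers to $Q_b$ and $Q_{b+1}$.
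* $g_*$ is the corner value, and $t_-$ and $t_+$ are the times $t_*$ before and after the corner. We set $\partial_it_*=0$ for a pair of one kind.

In particular, $F$ does not depend on the choice of $W_0$.

Put $\delta=\min_{a,b}\{\sigma_a,1-\tau_b\}$, and let $B(i)$ be the block containing $i$. Call $i$ *mixed* if $\omega_i\ne\omega_{i+1}$.

**Lemma 3.** *There are constants $c_0,C_0>0$ such that, on $\mathcal D$,*
$$F_i=-A_{a(i)}+\Pi_{B(i)}+G_i+E_i,$$
*where:*

1. *$c_0\sigma_a^{-\beta-1}-C_0\le A_a\le C_0\sigma_a^{-\beta-1}$.*
2. *$\Pi_B\le C_0$ when $T_B\le L_B/2$. For an inner block with $T_B\ge L_B/2$, $\Pi_B\ge c_0(L_B-T_B)^{-\beta-1}-C_0$. For an end block, $\Pi_B\ge c_0(L_B-T_B)^{-\beta}-C_0$.*
3. *$c_0z_i^{-\beta}\le G_i\le C_0z_i^{-\beta}$ if $i$ is mixed, and $G_i=0$ otherwise.*
4. *$|E_i|\le C_0\delta^{-\beta}$.*

*Proof.* By continuity it suffices to treat the dense set of $z$ for which no two exchanges are simultaneous.

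*The first term of (10).* Put $A_a=-u\Gamma_aW'(\sigma_a)$. Each turn lasts $1/N$. So $Q_b$ spends the time $N^{-1}\#\{0\le m<N:\pi_m(b)=a\}$ per period between $P_a$ and $P_{a+1}$.

Every rotation of $\omega$ has at most one Q between its $a$-th and $(a+1)$-th P. One rotation has none, because $\omega_d=\omega_1=\mathrm P$. A resting carrier separates $P_a$ and $P_{a+1}$ for a time $\sigma_a/u$ per period. Hence $1\ge\Gamma_a\ge1/N-\sigma_a/u$. Together with (W) and (4), this gives property 1.

*The second term.* For an inner block put $\Pi_B=-w\Gamma_b'W'(1-\tau_b)$. Choose $m$ with $\omega_m=\mathrm Q$ and $2\le m\le N-2$. Put $a=\pi_m(b)=\pi_{m-1}(b+1)$, so that $1\le a<\mu$.

Consider the times at which $(a,b)$ is in turn $m$ and $(a+1,b+1)$ is in turn $m-1$. They form an interval of length
$$\min(\sigma_a+\tau_b,\ 2-\sigma_a-\tau_b)/N .$$
During it, $P_a$ is right of $Q_b$ and $P_{a+1}$ is left of $Q_{b+1}$. No R lies between the two Q's, since $\iota_{a,b+1}\in(m-1,m+1)$ would then contradict (∗). Thus $\Gamma_b'\ge\min(\tau_b,1-\bar\sigma)/N$. This gives property 2 for inner blocks.

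*Corners involving two carriers of one kind.* A corner involves an exchanging pair and one neighbour. If two of the three are of one kind, then $g_*$ is $\alpha$, $\sigma_a$ or $1-\tau_b$. Each inner block contains a non-mixed index and $w>u$, so $\tau_b\ge\delta$. These terms are $O(\delta^{-\beta})$.

*Crossings with a neighbour of the third kind.* Consider the right neighbour when carrier $i+1$ crosses $R_0$. Suppose that carrier $i$ is a P. The last Q to have crossed before it, if there is one, is in turn $0$ or $1$ with it, by the bounds defining $\mathcal D$ and (4). Since $\omega_1=\mathrm P$, that Q is still on its right. It follows that a right neighbour of the third kind can only be carrier $i$.

If a Q crosses, this corner is always present and contributes $(1-\rho)W(uz_i)$ to $F_i$. If a P crosses and the corner is present, it contributes $\rho W(1-wz_i)$. Neither contributes to any other component of $F$.

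Reversal treats left neighbours. Each mixed index thus receives one term $(1-\rho)W(uz_i)$ and at most one term $\rho W(1-wz_i)$. We have $uz_i<\bar\sigma$, and $1-wz_i\ge\min(\delta,1-\xi/\rho)$. So the sum has the form in property 3, up to $O(\delta^{-\beta})$.

*Exchanges of a P and a Q next to an R.* By reversal, assume that $R_0$ is on their left. They are then the last P and the last Q to have crossed it.

Suppose first that the P is not $P_\mu$. Each of the two has made less than one revolution since crossing, so this is meeting 1. At that meeting a Q exchanges with the P that crossed just before it. Hence $g_*=\rho+\kappa z_i\in(\rho,2\rho)$ for some $i$, and the term is bounded.

Otherwise the pair is $(P_\mu,Q_\nu)$. Its exchange at meeting $m$ has $g_*=\{m\rho\}-\kappa T_B$, where $B$ is the last block. It contributes equally to all $F_i$ with $i\in B$, and to no other component. There are two cases.

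* If $\omega_m=\mathrm Q$, the contribution is $-W(g_*)$, with $1-2\rho<g_*<\{m\rho\}$. It is bounded.
* If $\omega_{m-1}=\mathrm Q$, the contribution is $+W(g_*)$, with $\kappa(L_B-T_B)\le g_*<\rho$. Equality holds on the left for the $m$ that defines $\xi$.

Let $\Pi_B$ be the sum of these contributions. This gives property 2 for end blocks. ∎

### 3.2 Existence of a balanced shape

**Lemma 4.** *There is an open set $\Omega$ with $\overline\Omega\subset\mathcal D$ such that $F\neq0$ on $\partial\Omega$ and $\deg(F,\Omega,0)=\pm1$.*

*Proof.* We first show that the zeros of all fields satisfying Lemma 3 with given constants lie in one compact subset of $\mathcal D$. At a zero, $\Pi_B\ge-O(\delta^{-\beta})$ for every block. For end blocks this follows from property 2. For inner blocks it follows from the equation at a non-mixed index.

Suppose that $\delta\to0$ along a sequence of zeros. Then some block satisfies $\Pi_B\ge c_1\delta^{-\beta-1}$, with $c_1>0$ fixed. If $\delta=1-\tau_b$, this is property 2. If $\delta=\sigma_a$, choose $i$ with $a(i)=a$ and $uz_i\ge\delta/2$. Then $G_i=O(\delta^{-\beta})$, and the equation $F_i=0$ gives the bound.

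For every $i$ in this block we now have $A_{a(i)}\ge\Pi_B-|E_i|\to\infty$. Hence $z_i\to0$, and so $T_B\to0$. This contradicts the upper bound in property 2.

So $\delta$ is bounded below. Then $A_a$ and $E_i$ are bounded, and $\Pi_B$ and $G_i$ are bounded below. The equations $F_i=0$ show that $\Pi_B$ and $G_i$ are also bounded above. This keeps $z$ away from every face of $\mathcal D$.

Properties 1–4 are preserved by convex combinations. We may therefore compute the degree, on a large enough $\Omega$, from the field
$$F^0_i=-\sigma_{a(i)}^{-\beta-1}+\Big(\frac1{L_{B(i)}-T_{B(i)}}-\frac2{L_{B(i)}}\Big)_+^{\beta+1}+\mathbf 1_{\{i\text{ mixed}\}}\,z_i^{-\beta}+H,$$
where $H$ is a large constant. At a zero, $\sigma_a^{-\beta-1}\ge H$ for all $a$. All the $z_i$ are then small, the second term vanishes nearby, and the system decouples.

A non-mixed index gives $(uz_i)^{-\beta-1}=H$. The two indices on either side of a Q give $z_i=z_{i+1}=s$, with $s+Hs^{\beta+1}=(2u)^{-\beta-1}$. Each of these equations has one small positive root, and that root is simple. The direction $z_i-z_{i+1}$ is also nondegenerate, because $s^{-\beta}$ has nonzero derivative. Thus $F^0$ has exactly one zero, and it is nondegenerate. ∎

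### 3.3 Exact kinks at finite speed

We now prove the theorem. Fix a pattern and a set $\Omega$ from Lemma 4.

**Splitting the potential.** Choose $\Delta\in(0,1/(4N))$ so that $|x_j-x_k|$ and $|x_j-x_k\pm1|$ exceed $4\Delta$ for all $j\ne k$ and $z\in\overline\Omega$. Then choose $\eta\in(0,1/4)$ so small that:

* $g_z(x)\in[3\eta,1-3\eta]$ whenever $z\in\overline\Omega$ and $\min_j|x-x_j|\ge\Delta/2$;
* $W'<0$ on $(0,\eta]$ and $W'>0$ on $[1-\eta,1)$.

Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ near both walls and to $0$ on $[\eta,1-\eta]$. Write $W=W_0+W_1$, where $W_1'=\chi W'$ and $W_1=0$ on $[\eta,1-\eta]$. Then $W_1\ge0$. The function $W_0'$ extends by zero to a $C^1$ function on $\mathbb R$, and $W_0$ may be used in (9) for all $z\in\overline\Omega$.

**The unknowns.** These are $z\in\overline\Omega$, a vector $\zeta$ in a small closed ball $\mathcal B\subset\mathcal N^\perp$ centred at $0$, and a function $f$ in
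$$\mathcal K=\{f:\ |f(x)|\le K_0e^{-|x|},\ \operatorname{Lip}f\le K_0\}.$$
The set $\mathcal K$ is convex, and it is compact in the supremum norm. Put
$$(\hat\lambda,\hat y)=(\lambda,y(z))+\zeta,\qquad \hat x_j=\hat y_j/\hat\lambda_j,\qquad I_j=[\hat x_j-\Delta,\hat x_j+\Delta].$$
Take $\mathcal B$ so small that $|\hat x_j-x_j|<\Delta/4$ and $|\hat\lambda_j-\lambda_j|<|\lambda_j|/2$. Below, $o(1)$ refers to $\varepsilon\to0$ and is uniform in the unknowns.

**A single collision.** Put $\varphi(x)=f(x+1)+f(x-1)-2f(x)$. On $I_j$ solve
$$\gamma_j''=-2\varepsilon W_1'(\gamma_j)+\varepsilon\varphi,\qquad\gamma_j'(\hat x_j)=0,\qquad4\varepsilon W_1(\gamma_j(\hat x_j))=\hat\lambda_j^2, \tag{11}$$
with $\gamma_j(\hat x_j)$ near the wall $e_j$. Put $h_j=\varepsilon W_1'(\gamma_j)\mathbf 1_{I_j}$ and $\tilde\lambda_j=\int h_j$. We claim that
$$\gamma_j=e_j-\hat\lambda_j|x-\hat x_j|+o(1),\qquad\tilde\lambda_j=\hat\lambda_j+o(1), \tag{12}$$
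and that $h_j$ has one sign and concentrates at $\hat x_j$.

Take $e_j=0$; the other wall is treated in the same way. The energy $\mathcal H=\frac12\gamma_j'^2+2\varepsilon W_1(\gamma_j)$ satisfies $|\mathcal H'|\le4K_0\varepsilon\sqrt{2\mathcal H}$. Hence $\mathcal H=\frac12\hat\lambda_j^2+o(1)$. The solution therefore exists on all of $I_j$ and stays in $(0,1/2)$. There $W_1'\le0$, so $h_j\le0$ and $\gamma_j''\ge-O(\varepsilon)$.

Suppose that, along a sequence $\varepsilon\to0$, the slope $\gamma_j'(\hat x_j+s)$ stays a fixed amount below $|\hat\lambda_j|$ for some fixed $s>0$. Since $\gamma_j'$ is nondecreasing up to $O(\varepsilon)$, the quantity $\varepsilon W_1(\gamma_j)$ is then bounded below on $[\hat x_j,\hat x_j+s]$. This forces $\gamma_j\to0$ there. By (W), $-W_1'/W_1\to\infty$ at the wall, so $\gamma_j''\to\infty$ uniformly on this interval. That is impossible, because $\gamma_j'$ is bounded.

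The same argument applies to the left of $\hat x_j$. Thus $\gamma_j'=\pm|\hat\lambda_j|+o(1)$ on the two sides, away from $\hat x_j$. The claims follow from $2h_j=-\gamma_j''+\varepsilon\varphi$.

Since $|\hat\lambda_j|\Delta\ge3\eta$, it also follows that $W_1(\gamma_j)$ vanishes near both ends of $I_j$.

**Matching.** Put $h=\sum_jh_j$ and
$$g=\alpha+\Lambda*(h+\varepsilon f).$$
The intervals $I_j\pm1$ meet no $I_k$. Hence $g''=\gamma_j''$ on $I_j$, and there $g-\gamma_j=X_j+Z_jx$ for some constants $X_j,Z_j$. By (12) and (7),
$$(X,Z)=\mathcal L\zeta+o(1). \tag{13}$$

The slopes also obey an exact identity. On $I_j$,
$$Z_j=(S\tilde\lambda)_j+(\Lambda*h_j)'+\varepsilon(\Lambda*f)'-\gamma_j'.$$
Multiply by $h_j$ and integrate. The second term gives zero because $\Lambda'$ is odd. The last term gives zero because $W_1(\gamma_j)$ vanishes at both ends of $I_j$. Therefore
$$Z_j=(S\tilde\lambda)_j+\frac{\varepsilon}{\tilde\lambda_j}\int h_j\,(\Lambda*f)'\,dx. \tag{14}$$
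Define $F^\varepsilon_i=\varepsilon^{-1}v^i\cdot Z$. Since $Sv^i=0$, the term $S\tilde\lambda$ drops out exactly, and
$$F_i^\varepsilon=\sum_jv_j^i\,(\Lambda*f)'(\hat x_j)+o(1). \tag{15}$$

**The fixed point.** Let $\Pr$ be the orthogonal projection onto $\mathcal N^\perp$, on which $\mathcal L$ is invertible. Define
$$\Psi_\varepsilon(z,\zeta,f)=\Big(z-F^\varepsilon,\ \ \zeta-\mathcal L^{-1}\Pr(X,Z),\ \ W_0'(g)-W_0'(\alpha)\Big).$$
This map is continuous, by continuous dependence in (11). Its second component is $o(1)$, by (13).

The function $h$ has uniformly bounded support, and $\|h\|_1$ is bounded independently of $K_0$ once $\varepsilon$ is small. So the third component lies in $\mathcal K$ if $K_0$ is chosen large and then $\varepsilon$ small. Thus $\Psi_\varepsilon$ maps the compact set $\overline\Omega\times\mathcal B\times\mathcal K$ into the convex set $\mathbb R^{d-1}\times\mathcal B\times\mathcal K$.

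Join $\Psi_\varepsilon$ linearly to
$$\Psi_0=(z-F(z),\ 0,\ f_z),\qquad f_z=W_0'(g_z)-W_0'(\alpha).$$
At any fixed point of this homotopy, $\zeta=o(1)$. Hence $g=g_z+o(1)$ and $f=f_z+o(1)$ uniformly. By (6), $\partial_ig_z=-\sum_jv^i_j\Lambda'(x-x_j)$. So (15) becomes
$$F_i^\varepsilon=\int f_z\,\partial_ig_z\,dx+o(1)=F_i(z)+o(1).$$
For small $\varepsilon$, no fixed point of the homotopy has $z\in\partial\Omega$.

We use the fixed-point index for compact maps in convex sets [15]. It is invariant under homotopies with no fixed points on the relative boundary, and a nonzero index implies a fixed point. Deforming $f_z$ to $0$ shows that $\Psi_0$ has index $\deg(F,\Omega,0)=\pm1$. Hence $\Psi_\varepsilon$ has a fixed point for every sufficiently small $\varepsilon$.

**The fixed point is a kink.** At the fixed point, $X=0$, $Z\in\ker S$, $v^i\cdot Z=0$ for all $i$, and $f=W_0'(g)-W_0'(\alpha)$. Translation invariance supplies the remaining equation. By (14) and the oddness of $\Lambda'$,
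$$\tilde\lambda\cdot Z=\varepsilon\int h\,(\Lambda*f)'=-\varepsilon\int f\,(\Lambda*h)'=-\varepsilon\int\big(W_0'(g)-W_0'(\alpha)\big)g'=0 .$$
Since $\tilde\lambda=\lambda+o(1)$, Lemma 2 gives $Z=0$.

Thus $g=\gamma_j$ on each $I_j$. Outside these intervals, $g=g_z+o(1)$ lies in $[\eta,1-\eta]$. It follows that $0<g<1$ and $h=\varepsilon W_1'(g)$ everywhere, so $g$ solves (2). Moreover $g-\alpha=O(e^{-|x|})$. This difference changes sign, because $g_z$ touches both walls.

Finally, $U'(x)=-\int_x^{x+1}(h+\varepsilon f)$ differs from $\mathcal V_\lambda$ by $o(1)$ in $L^1$ and in $L^2$. The quantity $\varepsilon W_1(\gamma_j)=\frac12(\mathcal H-\frac12\gamma_j'^2)$ is bounded, and tends to zero away from $\hat x_j$. Hence $\varepsilon\int(W(g)-W(\alpha))\to0$, and (8) gives (3).

For each $\alpha$ there are patterns with arbitrarily large $N$, and $\mu u^2+\nu w^2>N^2/4$. Choose $J$ patterns for which this number takes different values. By (3), their kinks have different energies for all sufficiently large $c$. This proves the theorem. ∎

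## 4. Summary and concluding remarks

The sine-lattice truncation of the radial model has no exact supersonic kink. The untruncated model has a number of them that grows without bound with the speed. This holds for all Lennard-Jones exponents $n_1>n_2>0$, all rod lengths and all uniform twists, including the stress-free one. The kinks travel rigidly, so they meet no Peierls–Nabarro barrier. Discreteness acts instead through the force (9), which selects the delays between their constituent pulses.

The simplest branches are those of list (I). They all have limiting height $3\alpha-1$, and their energies are
$$\mathcal E=\tfrac12c^2\left[2(K+\alpha)^2+(2K+1-\alpha)^2+o(1)\right],\qquad K=1,2,\dots$$
Speed and limiting height together therefore do not determine a kink. The theorem also applies to convex potentials such as $g^{-\beta}+(1-g)^{-\beta}$. For such chains, the unimodality restriction in the uniqueness conjecture of [8] cannot simply be dropped.

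The proof gives no explicit value of $c_J$ and says nothing about stability. It concerns the rod model at high energy, where that model should not be read as a quantitative description of a real tube. It remains open how far the new branches extend towards the speed of sound, and whether a single finite speed can carry infinitely many kinks.
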